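\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\wP}{\widetilde\Psi}
\newcommand{\Cc}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\La}{\mathsf L}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Span}{Span}

\begin{document}
\title[The matrix prolate spheroidal property]
{The matrix discrete-continuous prolate spheroidal property: a short proof and a corrected bound}
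\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Casper, Gr\"unbaum, Yakimov and Zurri\'an attaches commuting
differential and shift operators, of order and bandwidth at most $2d_1d_2$, to
self-adjoint bispectral Darboux transformations of degree $(d_1,d_2)$ of the
classical orthogonal functions. We give a short construction of such operators
from one family that is triangular with respect to order. It needs no
robustness or nondegeneracy assumption. We obtain the bound $2d_1d_2$ for scalar
functions and the bound $2N(d_1d_2+1)$ for $N\times N$ matrix valued ones. We
also prove that no bound independent of $N$ exists, so the original theorem is
false for large matrices. A second example shows that its discrete half needs a
condition at the endpoint.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Bispectrality and the prolate spheroidal property}
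The analysis of time-band limiting by Slepian and Pollak \cite{SP} rests on a
differential operator that commutes with an integral operator. Gr\"unbaum
\cite{G} found such operators for the classical orthogonal polynomials. Second
order operators were later produced from bispectrality in \cite{P,GVZ}, and in
the matrix case in \cite{GPZ}. Darboux transformations lead to higher orders.
They were treated by Casper and Yakimov \cite{CY} for scalar functions of two
continuous variables, following a plan announced in \cite{GY}.

The matrix valued discrete-continuous case is the subject of \cite{CGYZ}. Let
$\Psi$ be the Hermite, Laguerre or Jacobi function on its interval $V$, times the
identity matrix $I_N$. Let $\wP=F^{-1}P\Psi G^{-1}$ be a self-adjoint bispectral
Darboux transformation of it (Definition \ref{darboux}). Fix $I=\{0,\dots,n\}$, a
point $t\in V$ and an endpoint $x_0$ of $V$, and let $\Omega$ be the interval
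between $x_0$ and $t$. With $\wP_k=\wP(k,\cdot)$, the two operators of interest are
\[
T(u)=\sum_{k\in I}\Big(\int_\Omega u\,\wP_k^*\,dx\Big)\wP_k,
\qquad
S=\Big(\int_\Omega\wP_j\wP_k^*\,dx\Big)_{j,k\in I}.
\]
The Main Theorem of \cite{CGYZ}, and its stronger form \cite[Theorem 6.2]{CGYZ},
assert that $T$ commutes with a differential operator $R$ and $S$ with a shift
operator $L$, where $L\wP=\wP R$. They bound the order of $R$ and the bandwidth
of $L$ by $2d_1d_2$ for every $N$. All our references are to the arXiv version of
that paper.

\subsection{Results}
That statement cannot be proved as it stands, because it is false. We prove the
following form of it.
\medskip

\noindent{\bf Main Theorem.} {\em Let $\wP$ be a self-adjoint bispectral Darboux
transformation of degree $(d_1,d_2)$ of a classical function of size $N$. Put
\[
\ell=d_1d_2\ \text{ if $N=1$ and $d_1d_2>0$},\qquad
\ell=N(d_1d_2+1)\ \text{ otherwise}.
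\]
For all $I$ and $\Omega$ there are a formally symmetric differential operator $R$
and a formally symmetric shift operator $L$ with
\[
L\wP=\wP R,\qquad 0<\ord R\le 2\ell,\qquad 0<\bw L\le2\ell,
\]
and with the following properties.
\begin{enumerate}
\item $T(uR)=T(u)R$ for all smooth $u$ with compact support in $V$.
\item Suppose that the integrals defining $S$ converge. Then $L$ commutes with
$S$ whenever $x_0$ is infinite, or the exponent of the classical weight at $x_0$
is not an integer, or the matrix polynomial $G^*G$ is invertible at $x_0$.
\end{enumerate}}
\medskip

For $N=1$ this is the bound of \cite{CGYZ}, apart from the case $d_1d_2=0$, where
a positive order $\le0$ is impossible. For matrices the bound has to depend on $N$.
\medskip

\noindent{\bf Theorem B.} {\em Fix an irrational $a>30$, a point $t>0$, and
integers $m\ge1$, $n\ge m+5$. For every sufficiently large power of two $N$, the
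Laguerre function with parameter $a$ and size $N$ has a self-adjoint bispectral
Darboux transformation of degree $(4,d_2)$, $d_2\le44$, such that:
\begin{enumerate}
\item the two outer diagonals of $P$ and the leading coefficient of its Fourier
image $D$ are invertible everywhere;
\item for $\Omega=(0,t)$ and $\Omega=(t,\infty)$, every differential operator of
order $\le m$ that commutes with $T$ is a constant multiple of $I_N$.
\end{enumerate}}
\medskip

\noindent Some comments are in order.
\smallskip

(1) In Theorem B we have $2d_1d_2\le352$, so the case $m=352$ contradicts both
forms of the theorem in \cite{CGYZ}. The proof there fails at Lemma 4.2, which
assigns dimension at least $(\ell+1)(m+1)N^2$ to a space of symmetric operators.
For $\ell=m=0$ that space consists of the constant symmetric matrices. We do not
prove that linear growth in $N$ is optimal. The nearest negative result we know is
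computational: \cite{E} reports that the second order construction of \cite{GPZ}
fails for a Hermite type weight when $3\le N\le6$.
\smallskip

(2) The condition in part (2) of the Main Theorem makes a boundary term at $x_0$
vanish. This vanishing is a hypothesis of \cite[Theorem 5.10]{CGYZ}, and it is not
verified when that theorem is applied. Section \ref{krall} shows that the
conclusion can fail without it, even for $N=1$.
\smallskip

(3) The idea of counting symmetric operators against boundary conditions comes
from \cite{GY,CY,CGYZ}, and the two ways \eqref{sandwich} of transporting
operators appear in \cite{CY,CGYZ}. The simplification is to use the first way
only below order $2d_2$, and the second only from order $2d_2$ on, after a row
reduction. Linear independence is then read off from leading coefficients. This
replaces the growth theorem \cite[Theorem 4.5]{CGYZ}, with its intersections of
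subspaces, free modules and robustness assumption. No result of \cite{CY,CGYZ} is used.
\medskip

Section \ref{s2} describes the Darboux transformations, Section \ref{s3} the
boundary conditions, and Section \ref{s4} proves the Main Theorem. Section
\ref{s5} contains the counterexamples and is not needed for that proof.
\medskip

\noindent{\bf Notation and conventions.} The index $k$ runs over $0,1,2,\dots$
(see Remark \ref{Z}). A shift operator is a banded matrix of $N\times N$ blocks
acting on the left. Its bandwidth is twice the largest $|j-k|$ with
$L_{jk}\ne0$, and it is called diagonal if the bandwidth is $0$. Differential
operators have smooth matrix coefficients and act on the right. A star denotes the
transpose or the formal adjoint.

\section{Bispectrality and Darboux transformations}\label{s2}
\subsection{Classical functions}
Let $w$ be $e^{-x^2}$, $x^ae^{-x}$ or $(1-x)^a(1+x)^b$ on its interval $V$, and let
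$\sigma$ be $1$, $x$ or $1-x^2$, respectively. The classical function is
$\Psi_k=p_k\sqrt w\,I_N$, where $p_k$ are the orthonormal polynomials. It satisfies
\begin{equation}\label{bisp}
X\Psi=\Psi x,\qquad\lambda\Psi=\Psi\Delta .
\end{equation}
Here $X$ is a scalar symmetric tridiagonal matrix with $X_{k,k+1}\neq0$, $\lambda$
is scalar and diagonal, and $\Delta$ is $\partial\sigma\partial$ plus a scalar
function. Since $\deg p_k=k$, no nonzero shift or differential operator
annihilates $\Psi$.

We call $(L,R)$ a \emph{pair} for a function $\Phi$ if $L\Phi=\Phi R$. In the
language of \cite{CGYZ}, $L$ and $R$ lie in the left and right Fourier algebras and
correspond under the generalized Fourier map. A pair is \emph{symmetric} if
$L^*=L$ and $R^*=R$. If $b$ is a noncommutative polynomial in $x,\Delta$ with
matrix coefficients, let $\hat b$ be the same polynomial in $X,\lambda$. Then
$(\hat b,b)$ and $(\hat b^*,b^*)$ are pairs for $\Psi$.

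\begin{lemma}\label{lead}
Let $(A,C)$ be a pair for $\Psi$ with $A$ diagonal. If an entry of $C$ has order
$\le o$, its coefficient of $\partial^o$ is a constant times $\sigma^{o/2}$.
\end{lemma}
\begin{proof}
The operator $[C,\Delta]$ annihilates $\Psi$, so it is zero. Its terms of order
$o+1$ give $2\sigma c'=o\sigma'c$ for the coefficient $c$ in question.
\end{proof}

\subsection{Self-adjoint transformations}
\begin{definition}[{\cite[Definition 2.6]{CGYZ}}]\label{darboux}
A \emph{self-adjoint bispectral Darboux transformation} of $\Psi$ is a function
$\wP$ with
\[
\wP=F^{-1}P\Psi G^{-1},\qquad\Psi=P^*(F^*)^{-1}\wP(G^*)^{-1}.
\]
Here $F(k)$ and $G(x)$ are invertible, $(P,D)$ and $(P^*,D^*)$ are pairs for
$\Psi$, the operator $P^*$ is not a left zero divisor, and
$\Psi D(G^*G)^{-1}D^*=f\Psi$ for some diagonal $f$. The \emph{degree} is
$(d_1,d_2)=(\bw P,\ord D)$.
\end{definition}

With $U=F^{-1}P$ and $E=DG^{-1}$ we have
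\begin{align}
U\Psi&=\wP G,&U^*\wP&=\Psi G^*,\label{UG}\\
F\wP&=\Psi E,&F^*\Psi&=\wP E^*.\label{FE}
\end{align}
Only the last identity needs proof. Apply $E^*$ to $U^*F^{-1}\Psi E=\Psi G^*$ to
get $P^*(FF^*)^{-1}f\Psi=P^*\Psi$. Hence $f=FF^*$ and
$\wP E^*=F^{-1}f\Psi=F^*\Psi$. Also $U^*U\Psi=\Psi G^*G$, and the row $k=0$ of this
identity shows that $G^*G$ is a polynomial.

By \eqref{UG} and \eqref{FE}, each $b=b^*$ as above gives two symmetric pairs for $\wP$:
\begin{equation}\label{sandwich}
\mathrm{(I)}\ \ (U\hat bU^*,\ GbG^*),\qquad\qquad
\mathrm{(II)}\ \ (F^*\hat bF,\ E^*bE).
\end{equation}

Let the $i$-th row $E_i$ of $E$ have order $q_i\le d_2$ and leading coefficient
$\sigma^{q_i/2}\xi_i(x)$. The next lemma adapts the usual row reduction of
polynomial matrices \cite{F}. It is not needed if the leading coefficient of $D$
is invertible.

\begin{lemma}\label{reduce}
We can change $F$ and $E$, keeping \eqref{FE} and $q_i\le d_2$, so that
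$\xi_1(x),\dots,\xi_N(x)$ is a basis of $\mathbb R^N$ for every $x\in V$.
\end{lemma}
\begin{proof}
The identities \eqref{FE} are preserved by
$(F,E)\mapsto(M(\lambda)F,M(\Delta)E)$ for $M\in GL_N(\mathbb R[z])$. Among these
choices with all $q_i\le d_2$, take one with $\sum q_i$ minimal. We have
$\Psi EE^*=FF^*\Psi$. So no row of $E$ is zero, and by Lemma \ref{lead} the Gram
matrix $(\xi_i\xi_j^*)$ is constant. Since $FF^*$ is symmetric,
$E_iE_j^*=E_jE_i^*=(E_iE_j^*)^*$. This scalar operator therefore has even order,
and $\xi_i\xi_j^*=0$ when $q_i+q_j$ is odd.

If the Gram matrix were singular, there would be a constant relation
$\sum c_i\xi_i=0$ among rows whose orders have the same parity. Take $j$ with
$c_j\ne0$ and $q_j$ maximal. Replacing $E_j$ by
$\sum c_i\Delta^{(q_j-q_i)/2}E_i$ lowers $q_j$, a contradiction.
\end{proof}

From now on $F$ and $E$ are chosen in this way, and $U$ and $G$ are unchanged.

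\begin{remark}\label{Z}
In \cite{CGYZ} the index runs over $\mathbb Z$, and $I=\{-1,\dots,-n\}$ is allowed.
The functions listed there carry a factor $\Gamma(k+1)^{-1/2}$, so in general they
vanish for $k<0$. Suppose instead that $\Psi$ is continued by a nonzero solution
of \eqref{bisp} on a negative half-line. The matrix $X$ does not couple the two
half-lines. Neither does $P$: we have $\ad_X^{d_2+1}P=0$, while $\ad_X$ is
injective on the finitely supported off-diagonal corners. After renumbering,
everything up to the end of Section \ref{proof} applies to the negative half-line.
It gives part (1), and it gives part (2) whenever the limits in \eqref{LS} vanish.
\end{remark}

\section{Bilinear concomitants}\label{s3}
The concomitant $\Cc_R(u,v)$ of $R$ is the bilinear differential expression,
obtained by integration by parts, such that
$\Cc_R(u,v)'=(uR)v^*-u(vR^*)^*$. If it vanishes at $t$ for all $u,v$ and
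$o=\ord R>0$, then the leading coefficient of $R$ vanishes at $t$. To see this,
take $u=(x-t)^{o-1}I_N$.

\begin{definition}
A symmetric pair $(L,R)$ for $\wP$ is \emph{admissible} if $L_{jk}=0$ for
$j\le n<k$ and $\Cc_R$ vanishes at $t$.
\end{definition}

\begin{proposition}\label{commute}
Let $(L,R)$ be admissible, and let $L_I$ be the block of $L$ indexed by $I$.
\begin{enumerate}
\item $R$ commutes with $T$.
\item If the integrals defining $S$ converge, then
\begin{equation}\label{LS}
(L_IS-SL_I)_{jk}=\pm\lim_{x\to x_0}\Cc_R(\wP_j,\wP_k)(x).
\end{equation}
\item If $\ord R>0$, then $\bw L>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $k\in I$ we have $\wP_kR=\sum_{j\in I}L_{kj}\wP_j$, and $L_{kj}^*=L_{jk}$.
Integration by parts gives \eqref{LS}, including the existence of the limit. It
also gives
\begin{equation}\label{TR}
T(uR)-T(u)R=\pm\sum_{k\in I}\Cc_R(u,\wP_k)(t)\,\wP_k,
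\end{equation}
which is zero. For (3), let $R_o$ be the leading coefficient of $R$ and suppose
that $L$ is diagonal. By \eqref{FE}, $(FLF^*,ERE^*)$ is a pair for $\Psi$. By Lemma
\ref{lead}, each $\xi_iR_o\xi_j^*$ is a constant times $\sigma^{o/2}$. Since
$R_o(t)=0$, these constants vanish. Hence $R_o=0$, a contradiction.
\end{proof}

\begin{lemma}\label{conditions}
On symmetric pairs with $\bw L\le2\ell$ and $\ord R\le2\ell$, admissibility can
be enforced by $N^2\ell(\ell+1)$ linear equations.
\end{lemma}
\begin{proof}
At most $\ell(\ell+1)/2$ blocks $L_{jk}$ with $j\le n<k$ lie in the band. Next,
removing one leading term at a time, write
\[
R=A_0+\sum_{j=1}^\ell\big(\partial^jA_j\partial^j+\partial^jB_j\partial^{j-1}
+\partial^{j-1}B_j\partial^j\big)
\]
with $A_j(x)$ symmetric and $B_j(x)$ skew. The concomitant of
$\partial^iC\partial^j$ involves only derivatives of $C$ of order less than
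$\max(i,j)$. So it is enough that $A_j+B_j$ vanish to order $j$ at $t$, for each
$j\geq1$. These are another $N^2\ell(\ell+1)/2$ equations.
\end{proof}

\section{Main theorem}\label{s4}
\subsection{A triangular family}
\begin{proposition}\label{family}
For every $\ell\geq0$, the pairs \eqref{sandwich} with order and bandwidth
$\le2\ell$ span a space of dimension at least
$N^2\ell(\ell+1)+N(\ell+1)-N^2d_1d_2$.
\end{proposition}
\begin{proof}
For an integer $h$, consider the scalar operators
\[
Y=\Delta^rx^s\quad(0\le s\le h),\qquad
Y=\Delta^r[\Delta,x]x^s\quad(0\le s<h),\qquad r\ge0 .
\]
They satisfy $\bw\hat Y\le2h$. There are at least $h+1$ of each even order and at
least $h$ of each odd order. Those of the same order have linearly independent
leading coefficients. Let $e_{ij}$ be the matrix units and put
$b=e_{ij}Y+e_{ji}Y^*$ for $i\le j$. For each $o=0,\dots,2\ell$, taking only even
$o$ when $i=j$, use
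\begin{itemize}
\item the pairs (I) with $h=\ell-d_1$ and $\ord Y=o$, if $o<2d_2$;
\item the pairs (II) with $h=\ell$ and $\ord Y=o-q_i-q_j$, if $o\ge2d_2$.
\end{itemize}
All of them have bandwidth $\le2\ell$. Up to a nonzero constant, the coefficient of
$\partial^o$ in $R$ is the leading coefficient of $Y$ times
\[
G\big(e_{ij}+(-1)^oe_{ji}\big)G^*\qquad\text{or}\qquad
\sigma^{(q_i+q_j)/2}\big(\xi_i^*\xi_j+(-1)^o\xi_j^*\xi_i\big).
\]
For fixed $o$ these coefficients are linearly independent, by the invertibility of
$G$ and Lemma \ref{reduce}. So all the operators $R$ are linearly independent.

Each value $o<2d_2$ costs at most $d_1$ operators compared with $h=\ell$. Thus each
$i=j$ gives at least $(\ell+1)^2-d_1d_2$ pairs, and each $i<j$ gives at least
$\ell(2\ell+1)+\ell-2d_1d_2$. The sum of these numbers is the stated bound.
\end{proof}

\subsection{Construction of the commuting operators}\label{proof}
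By Lemma \ref{conditions}, the span of the family just constructed contains a space
of admissible pairs of dimension at least
\begin{equation}\label{surplus}
N(\ell+1)-N^2d_1d_2 .
\end{equation}
By Proposition \ref{commute}, what we need is an admissible pair with $\ord R>0$.
Let $\Theta(x)$ be the $(n+1)N\times N$ matrix formed by stacking
$\wP_0,\dots,\wP_n$.

\smallskip\noindent\emph{The main case: $\Theta(x)$ has rank $N$ on a dense set.}
If an admissible $R$ has order zero, then $L_I\Theta(x)=\Theta(x)R(x)$. The
eigenvalues of the symmetric matrix $R(x)$ then lie in the finite spectrum of
$L_I$, so by continuity they are constant. Hence $R\mapsto R(t)$ is injective on
these operators, and they form a space of dimension at most $N^2$. For
$\ell=N(d_1d_2+1)$ the number \eqref{surplus} is $N^2+N$, so some $R$ has positive order.

\smallskip\noindent\emph{Small $n$.}
The main case holds if $n\ge d_1/2$ or $d_2=0$, by the row $k=0$ of the second
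identity in \eqref{UG} or \eqref{FE}. It also holds if $N=1$, since $\wP_0G$ is
then a nonzero polynomial times $\sqrt w$. In all remaining cases
\[
j:=d_2+2n+2\le d_1+d_2\le d_1d_2+1\le\ell .
\]
Put $\pi(z)=\prod_{k\in I}(z-\lambda_k)$ and use the pair (II) with
$b=\pi(\Delta)(x-t)^j\pi(\Delta)$. The rows of $L$ indexed by $I$ vanish, and
$\bw L\le2j$. Also $R=Q^*(x-t)^jQ$, where $Q=\pi(\Delta)E$ has positive order
$\le j$. So the pair is admissible and $0<\ord R\le2\ell$.

\smallskip\noindent\emph{The bound $\ell=d_1d_2>0$ for $N=1$.}
Now \eqref{surplus} equals $1$, and admissible operators of order zero are constants.
We are done unless $1$ lies in the span of the family. In that case $1$ is a
polynomial multiple of the polynomial $G^2$, so $U^*U$ is constant. With $p=d_1/2$
this gives $U_{k,k-p}U_{k,k+p}=0$ for $k\ge p$. Thus one outer diagonal of $P$ has
infinitely many zeros.

Write $P_{k,k+p}=c(k)X_{k,k+1}\cdots X_{k+p-1,k+p}$. On the top diagonal, $\ad_X$
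replaces $c(k)$ by $c(k+1)-c(k)$. Since $\ad_x^{d_2+1}D=0$, we have
$\ad_X^{d_2+1}P=0$, so $c$ is a polynomial. The same applies to $P^*$. Hence one
outer diagonal of $P$ is zero, and we may take $h=\ell-d_1+1$ in the pairs (I).
This raises \eqref{surplus} to at least $2$, so some $R$ has positive order.

\subsection{The endpoint}
It remains to show that the limit in \eqref{LS} is zero in the three cases of part
(2). Put $g=G^*G$. Then
\[
\Cc_R(\wP_j,\wP_k)=\Cc_{G^*RG}\big((U\Psi)_jg^{-1},(U\Psi)_kg^{-1}\big).
\]
By \eqref{sandwich}, $G^*RG$ is a sum of products of $x,\Delta,D,D^*$ and constant
matrices. These operators preserve $\sqrt w$ times the polynomials. So they have
rational coefficients, and they preserve the class $\mathcal O$ of functions
$\sqrt w\,\phi$ with $\phi$ analytic near a finite $x_0$. The concomitant above is
therefore $w$ times a rational function. Its limit is finite, so it is zero if
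$x_0$ is infinite or the exponent of $w$ at $x_0$ is not an integer.

If $g(x_0)$ is invertible, both arguments lie in $\mathcal O$. The concomitant of
a product is a sum of concomitants of its factors. So it suffices to show that
$\Cc_B(u,v)\to0$ for $B=\Delta,D,D^*$ and $u,v\in\mathcal O$. Only finite jets at
$x_0$ matter. We may thus assume that $u,v$ are $\sqrt w$ times polynomials, which
vanish to high order at the other endpoint if it is finite. The limit is then
$\pm\int_V\big((uB)v^*-u(vB^*)^*\big)$. This is zero, because the $\Psi_k$ are
orthonormal and the shift operators paired with $B$ and $B^*$ are transposes of
each other. The Main Theorem is proved. \qed

\section{Examples}\label{s5}
Let $\La_k$ be the Laguerre polynomials with parameter $a$, and let $\La_k=0$ for
$k<0$. We use the standard formulas
\begin{gather}
\La_k=\binom{k+a}{k}\sum_{i}\frac{(-k)_i\,x^i}{(a+1)_i\,i!},\notag\\
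\int_0^\infty\La_kx^{-i}w\,dx=\Gamma(a+1-i)\binom{k+i-1}{i-1}\quad(1\le i<a+1).
\label{lag}
\end{gather}
The three-term recurrence and its commutator with $\lambda=-k$ show that the maps
$\La_k\mapsto(k+1)\La_{k+1}$ and $\La_k\mapsto(k+a)\La_{k-1}$ are linear
combinations of $1,x,\Delta,[\Delta,x]$.

\subsection{The endpoint condition is needed}\label{krall}
We use the Krall--Laguerre polynomials, whose origin in a Darboux transformation
is known from \cite{GH}. Take $N=1$, $a=1$ and $\mu=e^{-x}dx+\delta_0$. The
polynomials $(k+1)\La_k-(k+2)\La_{k-1}$ are orthogonal for $\mu$, with squared
norms $(k+1)(k+2)$. Normalize them and multiply by $e^{-x/2}$ to get $\wP_k$. Then
$\wP=F^{-1}P\Psi G^{-1}$, where $P$ is bidiagonal and
\[
G=\sqrt x,\quad F=(k+1)\sqrt{k+2},\quad P_{kk}=(k+1)^2,\quad
P_{k,k-1}=-(k+2)\sqrt{k(k+1)} .
\]
Multiplying out gives $P^*F^{-2}P=X$. Write $F^2=f(\lambda)$ and
$F(k)^2F(k+1)^2=h(\lambda)$ with polynomials $f,h$. Both $P$ and
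$\hat b=h(\lambda)P^*F^{-2}$ are polynomials in $X,\lambda$. We get
$bD=h(\Delta)x$ and $bf(\Delta)=h(\Delta)D^*$, hence $Dx^{-1}D^*=f(\Delta)$. So
Definition \ref{darboux} is satisfied.

Let $\Omega=(0,t)$, and suppose that a symmetric pair with $\ord R\le n$ satisfies
both commutation relations. Since $T(u)R=T(uR)$, the operator $R$ preserves
$\Span(\wP_k:k\in I)$. Thus $L_{jk}=0$ for $j\le n<k$, and \eqref{TR} gives
$\Cc_R(u,\wP_k)(t)=0$. Hence $L_I$ commutes with the matrix $S'$ defined like $S$
on $(t,\infty)$. It then commutes with $1-S-S'=vv^*$, where $v=(\wP_k(0))_{k\in I}$,
so $v$ is an eigenvector of $L_I$.

The vector $v$ is cyclic for $S'$. Otherwise an eigenvector of $S'$ is orthogonal
to $v$. This is a nonzero polynomial $\phi$ of degree $\le n$ with $\phi(0)=0$ and
\[
\int_0^\infty(\mathbf 1_{x>t}-\tau)\,\phi\,u\,e^{-x}dx=0\qquad(\deg u\le n),
\]
where $0<\tau<1$. But for $u=(x-t)\phi/x$ the integrand is nonnegative and not zero.
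Therefore $L_I$ is a scalar $c$. Then $R-c$ annihilates $e^{-x/2}$ times every
polynomial of degree $\le n$, so $R=c$. No bound independent of $n$ holds here.

\subsection{Scalar intertwiners}
The rest of the paper proves Theorem B, with $a,t,m,n$ as in its statement. We
divide all functions by $\sqrt w$. Accordingly
$\langle u,v\rangle=\int_0^\infty uv^*w\,dx$, and adjoints and concomitants are
taken with respect to $w$. We extend scalars to $\mathbb C$, keeping $*$ linear. Put
\[
\cP=\Span(x^2,\dots,x^n),\qquad\cQ=\Span(x^{-2},\dots,x^n).
\]
An operator of order $\le m$ is recovered from its values on $x^2,\dots,x^{m+2}$ by
a Vandermonde system. If it maps $\cP$ to $\cQ$, its coefficients are therefore
Laurent polynomials. Let $\cD$ be the space of scalar operators $Y$ of order
$\le m$ such that $\Cc_Y$ vanishes at $t$ and both $Y,Y^*$ map $\cP$ to $\cQ$. It is
finite dimensional, contains $1$ and is stable under $*$.

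For $0\ne Y\in\cD$ write $x^\alpha Y=\sum_{i\ge-s}r_i(\alpha)x^{\alpha+i}$, where
the $r_i$ are polynomials and $r_{-s}\ne0$. We call $s$ the \emph{depth} of $Y$.

\begin{lemma}\label{depth}
The order $o$ and the depth $s$ satisfy $o\le2s$ and $o\ne2s-1$.
\end{lemma}
\begin{proof}
First work at $t$, with $y=x-t$. Let $\rho(\alpha)y^{\alpha-c}$, $\rho\neq0$, be the
lowest term of $y^\alpha Y$. The lowest term of $y^\beta Y^*$ is
$\rho(c-1-\beta)y^{\beta-c}$. Hence $\Cc_Y(y^\alpha,y^\beta)$ begins with
\[
w(t)\,\frac{\rho(\alpha)-\rho(c-1-\beta)}{\alpha+\beta+1-c}\,y^{\alpha+\beta+1-c}.
\]
For integers $0\le i<c$ we have $\rho(i)=0$, since $Y$ is regular at $t$. Taking
$\alpha=i$ and $\beta=c-1-i$ gives $\rho'(i)=0$. So $2c\le\deg\rho\le o$. The
leading coefficient of $Y$ thus vanishes at $t$ to order at least $o-c\ge o/2$.

Next work at infinity. If $i>0$, then $r_i(k)=0$ for all $2\le k\le n$ with
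$k+i>n$. Since $n-1>m$, every nonzero $r_i$ has degree at least $i$. Let
$\Sigma(x,\alpha)$ be the top homogeneous part of $\sum x^ir_i(\alpha)$, of degree
$\nu$. If $\nu>0$, it is divisible by $\alpha^{\lceil\nu/2\rceil}$. The adjoint of
$x\frac d{dx}$ is $x-a-1-x\frac d{dx}$, so the top part for $Y^*$ is
$\Sigma(x,x-\alpha)$. Hence $(x-\alpha)^{\lceil\nu/2\rceil}$ also divides $\Sigma$.
In all cases $\nu\le2\lfloor o/2\rfloor$.

The coefficient of $\alpha^o$ in $\sum x^ir_i(\alpha)$ is $x^{-o}$ times the leading
coefficient of $Y$. Its exponents lie between $-s$ and $\nu-o$, and it has a zero
of order at least $\lceil o/2\rceil$ at $t$. So $s\ge o/2$ for even $o$, and
$s\ge(o+3)/2$ for odd $o$.
\end{proof}

For spaces $A,B$ between $\cP$ and $\cQ$, put
\[
[A,B]=\{Y\in\cD:AY\subseteq B\},\qquad\Hom(A,B)=[A,B]\cap[B,A]^*,
\]
and $\End A=\Hom(A,A)$. Let $\val A$ be the set of lowest exponents of the nonzero
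elements of $A$. It has $\dim A$ elements.

\begin{lemma}\label{hom}
\begin{enumerate}
\item $[A,B]\cap[B',A']^*=0$ if $\dim A-\dim B+\dim B'-\dim A'>0$.
\item If $\Hom(A,B)\ne0$, then $\dim A=\dim B$ and $\sum\val A=\sum\val B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y\ne0$ lie in $[A,B]\cap[B',A']^*$. Let $s$ be its depth and $r=r_{-s}$. Then
$r$ vanishes on $Z=\val A\setminus(\val B+s)$. If $s\ge n$, this includes the $n-4>m$
points $2,\dots,n-3$, which is impossible. So $s<n$, and $\val B+s$ contains
$n+1,\dots,n+s$. This gives $|Z|\ge s+\dim A-\dim B$.

The operator $Y^*$ has depth $s$ and lowest polynomial $r(\gamma-\alpha)$, where
$\gamma=s-a-1$. So $r$ also vanishes on $\gamma-Z'$, where
$Z'=\val B'\setminus(\val A'+s)$ has at least $s+\dim B'-\dim A'$ elements. The sets
$Z$ and $\gamma-Z'$ are disjoint because $a$ is irrational. Lemma \ref{depth} gives
$\deg r\le2s$, which proves (1).

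For (2), take $A'=A$, $B'=B$ and put $d=\dim A-\dim B$. All the inequalities become
equalities: $|Z|=s+d$, $|Z'|=s-d$ and $\deg r=\ord Y=2s$. The operator $Y-Y^*$ is
zero or has order $\le2s-1$ and depth $\le s$. By Lemma \ref{depth} its order is at
most $2s-2$. So $r(\alpha)$ and $r(\gamma-\alpha)$ have the same sum of roots. This
says $\sum Z-\sum Z'=d\gamma$, so $d=0$ and $\sum Z=\sum Z'$. Finally, $\val A$ is
the disjoint union of $Z$ and $(\val B+s)\setminus\{n+1,\dots,n+s\}$, and likewise
with $A$ and $B$ exchanged. Hence
$\sum Z-\sum Z'=2(\sum\val A-\sum\val B)$.
\end{proof}

\subsection{Subspaces with trivial commutant}
For a space of row vectors $W$ with $\cP^N\subseteq W\subseteq\cQ^N$, put
\[
\cK(W)=\{R\in M_N(\cD):WR\subseteq W,\ WR^*\subseteq W\}.
\]

\begin{proposition}\label{trivial}
For all large even $N$, we have $\cK(W)=\mathbb CI_N$ on a nonempty Zariski open
set of the spaces $W$ of dimension $(n+1)N$.
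\end{proposition}
\begin{proof}
The condition is open, so one example suffices. We use the following form of
Liouville's theorem. Consider a linear system with unknown in a fixed finite
dimensional space, given by an algebraic map to a vector bundle on a projective
space and a section of that bundle. Suppose that the homogeneous system has only
the zero solution at every point. Then the system is solvable on a closed set. If
that set is dense, the solution is a regular function on the projective space, and
so it is constant.

Let $\mathbb A$ and $\mathbb B$ be the sets of spaces between $\cP$ and $\cQ$ of
dimensions $n$ and $n+2$. Each is a $\mathbb P^3$. By Lemma \ref{hom}(2),
$\Hom(A,B)=0$ for \emph{all} $A\in\mathbb A$ and $B\in\mathbb B$. Also $\Hom$
vanishes for some pair inside each family, hence for a generic pair. Choose very
general sequences $A_1,A_2,\dots$ in $\mathbb A$ and $B_1,B_2,\dots$ in $\mathbb B$.
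They are Zariski dense, and $\Hom$ vanishes between any two distinct terms. Put
\[
\cG(A,B)=[A,B]\oplus[B,A]^* .
\]

\emph{Step 1. If $r\in\End A$ lies in $\cG(A,B_j)$ for all $j$, then $r=0$.}
By Liouville's theorem on $\mathbb B$, the decomposition $r=Y_1+Y_2$ exists for all
$B$ and does not depend on $B$. The spaces $B$ have intersection $\cP$ and sum
$\cQ$. So $Y_1\in[A,\cP]$ and $Y_2^*\in[\cQ,A]$. Then
$Y_2=r-Y_1\in[A,A]\cap[\cQ,A]^*$, which is zero by Lemma \ref{hom}(1). Next
$r=Y_1\in[A,\cP]\cap[A,A]^*$, which is zero for the same reason.

The same argument works with the families exchanged. For each $j$, the condition
$r\in\End A\cap\cG(A,B_j)$ is closed on $\mathbb A\times\mathbb P(\cD)$. By the
Noetherian property there is therefore an $M_0$ such that, for all $A\in\mathbb A$
and $B\in\mathbb B$,
\begin{equation}\label{inj}
\End A\cap\bigcap_{j\le M_0}\cG(A,B_j)=0,\qquad
\End B\cap\bigcap_{i\le M_0}\cG(A_i,B)=0 .
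\end{equation}

\emph{Step 2.} Let $\mathcal V_M$ be the space of tuples $r_i\in\End A_i$,
$r_j'\in\End B_j$, for $i,j\le M$, such that $r_i-r_j'\in\cG(A_i,B_j)$ for all $i,j$.
\emph{For large $M$, all entries of such a tuple equal one constant.}

By \eqref{inj}, restriction $\mathcal V_{M+1}\to\mathcal V_M$ is injective for
$M\ge M_0$. It is therefore bijective for large $M$, and then each tuple extends to
an infinite one. For $A\in\mathbb A$ consider the system
\[
r\in\End A,\qquad r-r_j'\in\cG(A,B_j)\quad(j\le M_0),
\]
whose unknowns are $r$ and the components of these decompositions. It is solvable
at every $A_i$. By \eqref{inj} and Liouville's theorem, all $r_i$ equal one operator
$r$, which lies in $\End A$ for every $A$. Thus $r$ preserves $\cP$ and every line
of $\cQ/\cP$, so it acts on $\cQ/\cP$ as a constant $c$. Then
$r-c\in[A,\cP]\cap[A,A]^*=0$. Now \eqref{inj} gives $r_j'=c$ for all $j$.

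\emph{Step 3.} Take $N=2M$ with $M$ as in Step 2. Let $H$ be the $N\times N$ matrix
of ones, and put
\[
W_0=A_1\oplus\dots\oplus A_M\oplus B_1\oplus\dots\oplus B_M,\qquad
W_\epsilon=W_0(I_N+\epsilon H).
\]
Suppose that $\dim\cK(W_\epsilon)\ge2$ for all small $\epsilon$. Then the linear
equations defining $\cK(W_\epsilon)$ have a solution $R_0+\epsilon R_1+\cdots$,
polynomial in $\epsilon$, in a fixed complement of $\mathbb CI_N$, with $R_0\ne0$.
Since $R_0\in\cK(W_0)$, it is a diagonal matrix with entries $r_i\in\End A_i$ and
$r_j'\in\End B_j$. The terms of first order in $\epsilon$ say that $R_1+[H,R_0]$
and $(R_1-[H,R_0])^*$ preserve $W_0$. The entry of $[H,R_0]$ from $A_i$ to $B_j$ is
$r_j'-r_i$. Hence $r_i-r_j'\in\cG(A_i,B_j)$. By Step 2, $R_0\in\mathbb CI_N$, a
contradiction.
\end{proof}

\subsection{Realization by Darboux transformations}
Let $N=2^r$. We use a classical division algebra, the tensor product of generic
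quaternion algebras. Take real numbers $\alpha_i,\beta_i$, $1\le i\le r$, that are
algebraically independent over $\mathbb Q(a)$. Let
$\alpha_i\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$\beta_i\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ act in the $i$-th
factor of $(\mathbb R^2)^{\otimes r}$. Let $\KK$ be the algebra they generate over
the field $\mathbb Q(a,\alpha_i^2,\beta_i^2)$. Comparing leading monomials in the
$\alpha_i,\beta_i$ shows that $\KK$ is a domain. Being finite dimensional, it is a
division algebra. It is stable under $*$ and dense in $M_N(\mathbb R)$.

For $Z_1,\dots,Z_4\in\KK$ put
\[
v_0=I_N+Z_1x^{-1}+Z_2x^{-2},\qquad v_1=xI_N+Z_3x^{-1}+Z_4x^{-2},
\]
and $v_k=x^kI_N$ for $k\ge2$. Let $W_Z$ be the span of the rows of $v_0,\dots,v_n$.
These spaces are Zariski dense among those of Proposition \ref{trivial}.

\begin{proposition}\label{realize}
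For each $Z$ there is a self-adjoint bispectral Darboux transformation of degree
$(4,d_2)$, $d_2\le44$, which satisfies part (1) of Theorem B and for which the rows
of $\wP_0,\dots,\wP_n$ form a basis of $W_Z$.
\end{proposition}
\begin{proof}
Let $\kappa_j(k)$, for $j=-2,\dots,2$, be
$(k+a)(k+a-1)$, $k+a$, $1$, $k+1$, $(k+1)(k+2)$. We look for orthogonal functions
\[
u_k=x^{-2}\sum_{j=-2}^2c_j(k)\kappa_j(k)\La_{k+j},\qquad c_j\in\KK[k].
\]
For $i\le3$, the coefficient of $x^i$ in $\kappa_j(k)\La_{k+j}$ is $\binom{k+a}k$
times a polynomial in $k$ of degree $\le5$. So the requirement
$u_k\in\sum_{i\le k}\KK v_i$ follows from two linear equations on the $c_j$, with
coefficients in $\KK[k]$ of degree $\le5$. By \eqref{lag}, the functions
$\pi_i(k)=\langle x^{-2}\La_k,v_i\rangle/\Gamma(a)$, $i=0,1$, are polynomials in
$\KK[k]$ of degree $\le3$, and
\begin{equation}\label{pi}
\pi_0(k)=\frac{k+1}{a-1},\qquad\pi_1(k)=1\qquad\text{at }k=-1,-2 .
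\end{equation}
We impose two more equations, $\sum_jc_j(k)\kappa_j(k)\pi_i(k+j)=0$ for $i=0,1$.
With $\deg c_j\le20$ there are $105$ unknowns and at most $104$ equations over
$\KK$. Take a nonzero solution and divide out any common integer roots.

Then $\langle u_k,v_i\rangle=0$ for all $i<k$. For $i\ge2$ this is the orthogonality
of the Laguerre polynomials. For $i=0,1$ it follows from the last two equations,
using $\pi_0(-1)=0$ when $k=1$. Also $u_k\ne0$. Otherwise $c_j(k)=0$ whenever
$k+j\ge0$, and then \eqref{pi} forces all $c_j(k)=0$. Since $\KK$ is a division
algebra, it follows that the coefficient of $v_k$ in $u_k$ is invertible. So the
rows of $\wP_k=\langle u_k,u_k\rangle^{-1/2}u_k$ are orthonormal, and those with
$k\le n$ span $W_Z$.

By the observation after \eqref{lag}, $x^2u_k=\La_kD$, where $D$ is a polynomial in
$x,\Delta$ over $\KK$ of degree $\le22$ in $\Delta$. Put
\[
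P=\hat D,\qquad G=x^2I_N,\qquad
F(k)=\big(\langle u_k,u_k\rangle/\langle\La_k,\La_k\rangle\big)^{1/2}.
\]
Then $\wP=F^{-1}P\Psi G^{-1}$ and $\ord D\le44$. The function $x^2\Psi_k$ is a finite
combination of the $\wP_j$, with coefficients
$\langle x^2\Psi_k,\wP_j\rangle=U_{jk}^*$. This is the second identity of Definition
\ref{darboux}.

Each $\Delta$ lowers exponents by at most one, so $\Psi_kDx^{-4}D^*$ has a pole of
order at most $26<a$. We may therefore integrate by parts, and we get
$\langle\Psi_kDx^{-4}D^*,\Psi_j\rangle=F(k)^2\delta_{kj}$. A Laurent polynomial with
such a pole that is orthogonal to all polynomials is zero. Hence
$\Psi Dx^{-4}D^*=F^2\Psi$.

The blocks $U_{k,k+2}$ are invertible, since $u_k$ has an invertible coefficient of
$x^k$. Then $U^*U=X^4$ shows that the blocks $U_{k,k-2}$ are invertible too. In
particular $d_1=4$, and $P^*$ is not a zero divisor. The leading coefficient $C$ of
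$D$ is a nonzero element of $\KK[x]$, so it is invertible at some positive rational
point. By Lemma \ref{lead}, $CC^*$ is a constant matrix times a power of $x$. So $C$
is invertible on all of $V$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $W=W_Z$ with $\cK(W)=\mathbb CI_N$, and take $\wP$ from Proposition
\ref{realize}. Let $R$ have order $\le m$ and commute with $T$. Since $T$ maps row
valued test functions onto $W$, we have $WR\subseteq W$. In particular $R$ has
Laurent polynomial coefficients.

Let $v\in W$. The integral $\int_\Omega(uR)v^*w$ depends only on $T(uR)=T(u)R$, hence
only on $T(u)$. So it equals $\int_\Omega u\tilde v^*w$ for some $\tilde v\in W$. Test
functions supported in $\Omega$ give $vR^*=\tilde v$. Arbitrary test functions then
give $\Cc_R(u,v)(t)=0$. The space $\cP$ realizes every $m$-jet at $t$, so $\Cc_R$
vanishes at $t$. Thus $R\in\cK(W)=\mathbb CI_N$.
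\end{proof}

\end{document}
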